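\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PL}{\mathrm{PL}_+(I)}
\DeclareMathOperator{\supt}{supt}
\DeclareMathOperator{\Cl}{Cl}

\title[Thompson's group $F$ is not locally Hopfian]{Thompson's group $\boldsymbol{F}$ is not locally Hopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Thompson's group $F$ has a two-generator subgroup that is not Hopfian, and that there is a finitely generated diagram group that is not Hopfian. More generally, a finitely generated group of piecewise linear homeomorphisms of the interval is solvable if and only if all of its finitely generated subgroups are Hopfian. The examples come from a ping-pong lemma which identifies certain groups of homeomorphisms with a permutational wreath product over a tree with a fixed end.
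\end{abstract}

\maketitle

\section{Introduction}

A group is \textbf{Hopfian} if each of its surjective endomorphisms is injective, and \textbf{locally Hopfian} if all of its finitely generated subgroups are Hopfian. It satisfies \textbf{max-$n$} if every ascending chain of normal subgroups is eventually constant. We write $\PL$ for the group of orientation-preserving piecewise linear homeomorphisms of $I=[0,1]$ with finitely many breakpoints. \textbf{Thompson's group $F$} consists of those elements whose breakpoints are dyadic and whose slopes are powers of~$2$.

There are two standard reasons for a finitely generated group to be Hopfian, namely residual finiteness and max-$n$. The first often fails inside $F$. Neither $F$ nor its subgroup $(\Z\wr\Z)\wr\Z$ is residually finite, and both are diagram groups in the sense of Guba and Sapir~\cite{diagrams,subgroups}. However, both groups satisfy max-$n$. For $F$ this holds because all proper quotients are abelian~\cite{cfp}, and for the wreath product it is a theorem of P.~Hall~\cite{hall}. This raises the question of whether every finitely generated subgroup of $F$, or every finitely generated diagram group, is Hopfian. As far as we know, neither question has been answered before. We show that both have negative answers.

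\begin{theorem}\label{thm:two}
Thompson's group $F$ has a two-generator subgroup that is not Hopfian.
\end{theorem}

This subgroup is built from a three-generator example, whose quotients are very different from those of $F$.

\begin{theorem}\label{thm:G}
There is a three-generator subgroup $G$ of $F$ with the following properties.
\begin{enumerate}
\item $G$ is not Hopfian.\smallskip
\item $G$ has $2^{\aleph_0}$ pairwise non-isomorphic quotients.\smallskip
\item $G$ has a recursively presented quotient with unsolvable word problem.\smallskip
\item $G$ is the diagram group of a finite directed\/ $2$-complex.
\end{enumerate}
\end{theorem}

The group $G$ has the form $\Z[X]\rtimes B$, where $B$ is a group introduced by Brin~\cite{brin} and Navas~\cite{navas} and $X$ is the vertex set of a tree on which $B$ acts with a fixed end. Moving every vertex one step towards this end gives the required endomorphism. It is essential here that the action on $X$ is not free. Indeed, Bradford and Fournier-Facio~\cite{bff} showed that the Hopf property for standard wreath products with abelian base is governed by stable finiteness of group rings, which always holds over~$\Z$.

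We also show that $G$ embeds into $B$. Bleak, Brough, and Hermiller~\cite{bbh} proved that $B$ embeds into every finitely generated non-solvable subgroup of $\PL$, and this lets us say exactly where non-Hopfian subgroups occur.

\begin{theorem}\label{thm:dichotomy}
For a finitely generated subgroup $H$ of\/ $\PL$, the following are equivalent.
\begin{enumerate}
\item $H$ is solvable.\smallskip
\item Every finitely generated subgroup of $H$ satisfies max-$n$.\smallskip
\item $H$ is locally Hopfian.\smallskip
\item Every finitely generated subgroup of $H$ has only countably many normal subgroups.
\end{enumerate}
\end{theorem}

Part (3) of Theorem~\ref{thm:G} does not settle Guba and Sapir's question of whether $F$ has a finitely generated subgroup with unsolvable membership problem~\cite[Problem~8]{subgroups}. The usual fibre product argument would require the kernel of the quotient map to be the normal closure of a finite set, and our construction does not provide this.

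Section~\ref{sec:prelim} describes the group $B$ and states the results that we quote. In Section~\ref{sec:example} we define $G$, study its quotients, embed it into $B$ and $F$, and prove Theorem~\ref{thm:two}. Section~\ref{sec:diagram} completes the proof of Theorem~\ref{thm:G}, and Section~\ref{sec:solvable} contains the proof of Theorem~\ref{thm:dichotomy}.

\section{Preliminaries}\label{sec:prelim}

All maps act on the right, and $g^h=h^{-1}gh$. The \textbf{support} $\supt(g)$ of a permutation $g$ is the set of points that it moves, so $\supt(g^h)=\supt(g)h$. All wreath products are restricted.

\subsection{The Brin--Navas group}\label{sec:B}

Let $X$ be the set of all sequences of integers
\[
x=(k;\,n_1,n_2,n_3,\ldots)
\]
in which only finitely many of the $n_i$ are nonzero. We call $x$ a \textbf{vertex} and $k$ its \textbf{level}. The \textbf{parent} of $x$ is the vertex
\[
xp=(k-1;\,n_2,n_3,\ldots),
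\]
and $x$ is a \textbf{child} of $xp$. Thus the children of each vertex are indexed by $\Z$. If $xp^j=y$ for some $j\geq 0$ then $x$ is a \textbf{descendant} of $y$ and $y$ is an \textbf{ancestor} of $x$. We add the word \textbf{proper} when $j\geq 1$. Let $x_k=(k;0,0,\ldots)$, and let $D_k$ be the set of descendants of $x_k$. Each vertex lies in $D_k$ for all sufficiently negative $k$, so any two vertices have a common ancestor.

We define two permutations $t$ and $s$ of $X$. The permutation $t$ adds $1$ to the level and leaves the $n_i$ unchanged. The permutation $s$ adds $1$ to the entry $n_k$ of each proper descendant $(k;n_1,\ldots,n_k,0,0,\ldots)$ of $x_0$, and fixes all other vertices. Let
\[
B=\langle s,t\rangle\qquad\text{and}\qquad s_j=s^{t^j}\quad(j\in\Z).
\]
The support of $s_j$ is $D_j\setminus\{x_j\}$, which is the disjoint union of the sets $D_{j+1}s_j^n$ for $n\in\Z$. It follows that
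\[
\langle s_i,s_{i+1},\ldots,s_j\rangle=\langle s_{i+1},\ldots,s_j\rangle\wr\langle s_i\rangle
\]
whenever $i<j$. Hence the $s_j$ generate a bi-infinite iterated wreath product of copies of~$\Z$, and $B$ is the split extension of this group by the shift. This is the \textbf{Brin--Navas group}~\cite{brin,navas}.

For each vertex $x=(k;n_1,n_2,\ldots)$, consider the word
\begin{equation}\label{eq:word}
g_x=(ts^{n_1})(ts^{n_2})\cdots(ts^{n_r})\,t^{k-r},
\end{equation}
where $r\geq 0$ is any integer such that $n_i=0$ for all $i>r$. As an element of the free group on $s$ and $t$, this does not depend on $r$, and we have
\begin{equation}\label{eq:recursion}
g_{x_0}=1,\qquad g_{xt}=g_xt,\qquad g_x=ts^{n_1}g_{xp}.
\end{equation}
Applying the factors of \eqref{eq:word} to $x_0$ one at a time gives $x_0g_x=x$. In particular, $B$ acts transitively on~$X$.

\begin{lemma}\label{lem:parent}
We have $(xb)p=(xp)b$ for all $x\in X$ and $b\in B$.
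\end{lemma}

\begin{proof}
This is clear for $b=t$, so it suffices to consider $b=s$. If $x$ is not a proper descendant of $x_0$ then neither is $xp$, and $s$ fixes both. If $x$ is a child of $x_0$ then so is $xs$, and both sides are equal to $x_0$. Finally, if $x$ is a descendant of $x_0$ of level $k\geq 2$, then both sides are equal to $(k-1;n_2,\ldots,n_{k-1},n_k+1,0,\ldots)$.
\end{proof}

\subsection{Solvable and non-solvable groups of homeomorphisms}

We use the following two theorems only in the proof of Theorem~\ref{thm:dichotomy}.

\begin{theorem}[Bleak \cite{bleak}]\label{thm:bleak}
Let $W_0$ be the trivial group, and let $W_{n+1}$ be the direct sum of countably many copies of $W_n\wr\Z$. Then every solvable subgroup of\/ $\PL$ embeds into some $W_n$.
\end{theorem}

\begin{theorem}[Bleak, Brough, and Hermiller \cite{bbh}]\label{thm:bbh}
Every finitely generated subgroup of\/ $\PL$ that is not solvable has a subgroup isomorphic to $B$.
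\end{theorem}

\subsection{Closed subgroups and diagram groups}

The \textbf{closure} $\Cl(H)$ of a subgroup $H\leq F$ is the set of all $f\in F$ for which there is a subdivision $0=z_0<z_1<\cdots<z_r=1$ at dyadic points such that $f$ agrees with an element of $H$ on each $[z_{i-1},z_i]$. We say $H$ is \textbf{closed} if $\Cl(H)=H$.

Guba and Sapir associate diagram groups to directed $2$-complexes in~\cite{complex}, where they show that these are the same groups as the diagram groups over semigroup presentations. Each subgroup of $F$ determines a directed $2$-complex called its \textbf{core}, which is finite when the subgroup is finitely generated~\cite{core}. We need only the following fact.

\begin{theorem}[Golan {\cite[Theorem~5.6]{generation}}; see also \cite{core}]\label{thm:closed}
For every subgroup $H\leq F$, the group\/ $\Cl(H)$ is isomorphic to a diagram group of the core of $H$. In particular, every finitely generated closed subgroup of $F$ is a diagram group of a finite directed\/ $2$-complex.
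\end{theorem}

\section{Thompson's group $F$ has non-Hopfian subgroups}\label{sec:example}

\subsection{The group $G$ and its quotients}

Let $\Z[X]$ be the free abelian group with basis $X$, and define
\[
G=\Z[X]\rtimes B,
\]
where conjugation by $b\in B$ sends the basis element $x$ to $xb$. We write $a$ for the basis element $x_0$ when we regard it as an element of $G$. Since $B$ is transitive on $X$, the group $G$ is generated by $s$, $t$, and $a$. By Lemma~\ref{lem:parent}, the parent map extends to a $B$-equivariant endomorphism of $\Z[X]$, which we also denote by $p$.

For $j\geq 1$, let $v_j=x_js-x_j\in\Z[X]$. Then
\begin{equation}\label{eq:v}
v_jp^{j-1}=v_1\qquad\text{and}\qquad v_1p=0,
\end{equation}
and $v_1$ is the difference of two distinct basis elements.

\begin{prop}\label{prop:hopf}
There is a surjective endomorphism $\varphi$ of $G$ which fixes $s$ and $t$ and sends $a$ to $a^{t^{-1}}$, and whose kernel contains a nontrivial element of the commutator subgroup $G'$. In particular, $G$ is not Hopfian.
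\end{prop}

\begin{proof}
Let $\varphi$ be the identity on $B$ and $p$ on $\Z[X]$. This is an endomorphism because $p$ is equivariant, and it is surjective because every vertex has a child. It sends $a=x_0$ to $x_{-1}=a^{t^{-1}}$. Its kernel contains $v_1$, which is the commutator of $a^t$ and $s$.
\end{proof}

\begin{prop}\label{prop:quotients}
The group $G$ has $2^{\aleph_0}$ pairwise non-isomorphic quotients, and it has a recursively presented quotient with unsolvable word problem.
\end{prop}

\begin{proof}
Let $K_j\leq\Z[X]$ be the kernel of $p^j$. For each nondecreasing sequence $e=(e_1,e_2,\ldots)$ of nonnegative integers, define
\[
N_e=\sum_{j\geq 1}2^{e_j}K_j.
\]
This is a $B$-invariant subgroup of $\Z[X]$, and hence a normal subgroup of $G$. We claim that for all $j\geq 1$ and $c\geq 0$,
\begin{equation}\label{eq:test}
2^cv_j\in N_e\quad\text{if and only if}\quad c\geq e_j.
\end{equation}
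If $c\geq e_j$ then $2^cv_j\in N_e$, since $v_j\in K_j$ by \eqref{eq:v}. For the converse, note that $p^{j-1}$ annihilates $K_i$ for $i<j$, while $e_i\geq e_j$ for $i\geq j$. Therefore $N_ep^{j-1}\subseteq 2^{e_j}\Z[X]$. If $2^cv_j\in N_e$, it follows that $2^cv_1\in 2^{e_j}\Z[X]$, so $c\geq e_j$.

By \eqref{eq:test}, distinct sequences give distinct normal subgroups. A finitely generated group has only countably many homomorphisms to any given countable group, so the quotients $G/N_e$ fall into $2^{\aleph_0}$ isomorphism classes.

Now let $A$ be a recursively enumerable set of positive integers that is not recursive, and let $e_j$ be the number of elements of $\{1,\ldots,j\}\setminus A$. The set of pairs $(j,c)$ with $c\geq e_j$ is recursively enumerable, since the inequality says that $A$ has at least $j-c$ elements in $\{1,\ldots,j\}$. Membership in $K_j$ is decidable uniformly in $j$, so we can enumerate the elements of $N_e$. Each of these can be written as a word in $s,t,a$ using the equation $x=a^{g_x}$. Moreover, $G$ has solvable word problem, since it embeds into $F$ by Corollary~\ref{cor:inF} below. Thus $G/N_e$ is recursively presented. By \eqref{eq:test}, a solution to its word problem would allow us to compute the sequence $e$, and hence to decide membership in~$A$.
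\end{proof}

\subsection{A ping-pong lemma}

The next lemma lets us recognize $G$ as a group of permutations. It is in the spirit of Brin's pre-wreath structures~\cite{brin} and of the ping-pong theorem of Bleak, Brin, Kassabov, Moore, and Zaremsky~\cite{fast}.

\begin{lemma}\label{lem:pingpong}
Let $\sigma,\tau,\alpha$ be permutations of a set\/ $\Omega$, and let $U\subseteq\Omega$. Suppose that
\begin{enumerate}
\item $\supt(\sigma)$ is contained in $U$ and is the disjoint union of the sets $U\tau\sigma^n$ for $n\in\Z$, and\smallskip
\item $\alpha$ has infinite order and\/ $\supt(\alpha)\subseteq U\setminus\supt(\sigma)$.
\end{enumerate}
Then $s\mapsto\sigma$, $t\mapsto\tau$, $a\mapsto\alpha$ extends to an isomorphism $G\to\langle\sigma,\tau,\alpha\rangle$.
\end{lemma}

\begin{proof}
Let $J=U\setminus\supt(\sigma)$. For each $x\in X$, let $\gamma_x$ be the permutation obtained by substituting $\sigma$ and $\tau$ for $s$ and $t$ in the word $g_x$, and set
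\[
U_x=U\gamma_x\qquad\text{and}\qquad J_x=J\gamma_x.
\]
By hypothesis (1) and the last equation of \eqref{eq:recursion}, for every vertex $y$ we have
\begin{equation}\label{eq:partition}
U_y=J_y\sqcup\bigsqcup_{xp=y}U_x.
\end{equation}
Consequently, $U_x\subseteq U_y\setminus J_y$ whenever $x$ is a proper descendant of $y$. Since any two vertices have a common ancestor, it also follows that $U_x$ and $U_y$ are disjoint if neither of $x,y$ is a descendant of the other. In particular, the sets $J_x$ are pairwise disjoint. We record how the generators act.
\begin{itemize}
\item[(a)] For every $x$ we have $\gamma_x\tau=\gamma_{xt}$, by \eqref{eq:recursion}.\smallskip
\item[(b)] If $x$ is a proper descendant of $x_0$ then $\gamma_x\sigma=\gamma_{xs}$. To see this, take $r$ to be the level of $x$ in \eqref{eq:word}.\smallskip
\item[(c)] If $x$ is not a proper descendant of $x_0$ then $xs=x$, and $J_x$ is disjoint from $\supt(\sigma)=U_{x_0}\setminus J_{x_0}$. If in addition $x$ has positive level, then all of $U_x$ is disjoint from $\supt(\sigma)$.\smallskip
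\item[(d)] The support of $\alpha$ lies in $J_{x_0}$. It is therefore disjoint from $J_x$ for $x\neq x_0$, and from $U_x$ for every $x$ of positive level.
\end{itemize}

Let $Y$ be the union of the sets $J_x$, and identify $J\times X$ with $Y$ by sending $(z,x)$ to $z\gamma_x$. By (a)--(d), the set $Y$ is invariant under our three permutations. Moreover, $\sigma$ and $\tau$ act on the second coordinate as $s$ and $t$, while $\alpha$ acts on the first coordinate of $J\times\{x_0\}$ and fixes the rest of $Y$. This is the standard imprimitive action of the permutational wreath product $G$, and it is faithful because $\alpha$ has infinite order. Thus every relation satisfied by $\sigma,\tau,\alpha$ is satisfied by $s,t,a$.

Conversely, let $w$ be a word in $s,t,a$ that is trivial in $G$, and let $\omega$ be the corresponding permutation of $\Omega$. We have just seen that $\omega$ fixes $Y$ pointwise. Since $w$ preserves levels, its exponent sum in $t$ is zero. So for some $m$, the word $w$ is freely equal to a product of the elements $s^{t^j}$ and $a^{t^j}$ with $j<m$ and their inverses. Write $\sigma_j=\sigma^{\tau^j}$ and $\alpha_j=\alpha^{\tau^j}$. These are supported in $U\tau^j=U_{x_j}$, so $\omega$ fixes every point that lies in none of the sets $U_x$.

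By \eqref{eq:partition}, each remaining point of $\Omega\setminus Y$ lies in $U_y$ for some vertex $y$ of level~$m$. For any such vertex and any $j<m$, the vertex $yt^{-j}$ has positive level, so (a)--(d) give
\[
z\gamma_y\sigma_j=z\gamma_{ys_j}\qquad\text{and}\qquad z\gamma_y\alpha_j=z\gamma_y
\]
for all $z\in U$. Since $s_j$ permutes the vertices of level $m$, the analogous equations hold for the inverses. The image of $w$ in $B$ is trivial, and therefore $z\gamma_y\omega=z\gamma_y$. We conclude that $\omega$ is the identity.
\end{proof}

\subsection{The embeddings}\label{sec:embeddings}

\begin{cor}\label{cor:inB}
The group $G$ embeds into $B$.
\end{cor}

\begin{proof}
Take $\Omega=X$ and
\[
U=D_1\cup D_1s,\qquad \tau=t,\qquad \sigma=s_1^2,\qquad \alpha=s^{-1}s_1s.
\]
Then $U\tau=D_2\cup D_2s_1$, so the sets $U\tau\sigma^n$ partition $D_1\setminus\{x_1\}=\supt(\sigma)$. The element $\alpha$ has infinite order and is supported in $D_1s$, which is disjoint from $D_1$. Thus Lemma~\ref{lem:pingpong} applies.
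\end{proof}

Since $B$ embeds into $F$~\cite{brin}, so does $G$. We will need an explicit embedding, however. For a finite binary word $u$, let $[u]$ denote the half-open interval $[0.u,\,0.u+2^{-|u|})$. We call such an interval \textbf{standard}, and we write $u\to v$ to indicate that a function maps $[u]$ affinely onto $[v]$. Let $f\in F$ be the element
\[
00\to 0,\qquad 01\to 10,\qquad 1\to 11.
\]
Then $f$ maps each of the standard intervals
\[
\ldots,\ [0001],\ [001],\ [01],\ [10],\ [110],\ [1110],\ \ldots
\]
affinely onto the next, and these intervals partition $(0,1)=\supt(f)$.

From now on, $\sigma$ and $\alpha$ denote the rescaled copies of $f$ whose supports are the interiors of $[010]$ and $[011]$ respectively, and $\tau\in F$ denotes the element
\begin{gather*}
000\to 00,\qquad 001\to 01000,\qquad 01\to 01001,\\
100\to 0101,\qquad 101\to 011,\qquad 11\to 1.
\end{gather*}

\begin{cor}\label{cor:inF}
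The subgroup $\langle\sigma,\tau,\alpha\rangle$ of $F$ is isomorphic to $G$.
\end{cor}

\begin{proof}
Let $U=[01]$. Then $U\tau=[01001]$ is the copy of $[01]$ inside $[010]$, so its translates under the powers of $\sigma$ partition $\supt(\sigma)$. The element $\alpha$ has infinite order and is supported in $[011]\subseteq U\setminus\supt(\sigma)$. Now apply Lemma~\ref{lem:pingpong}.
\end{proof}

\subsection{Two generators}

We reduce the number of generators using a method of B.~H.~Neumann and H.~Neumann~\cite{nn}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Consider the wreath product
\[
G\wr\Z=\Bigl(\bigoplus_{\Z}G\Bigr)\rtimes\langle c\rangle,
\]
where conjugation by $c$ moves each coordinate one step to the right. This group embeds into $F$, as the subgroup generated by $f$ and a rescaled copy of $G$ supported in $[01]$. Let $b\in\bigoplus_\Z G$ have entries $t$, $s$, and $a$ in the coordinates $0$, $1$, and $3$ respectively, and trivial entries elsewhere. We show that $H=\langle b,c\rangle$ is not Hopfian.

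For each $d\in\{1,2,3\}$, the sets $\{0,1,3\}$ and $\{d,d+1,d+3\}$ have exactly one element in common. The commutators $[b,b^{c^d}]$ are therefore each concentrated in a single coordinate, where they have entries $[s,t]$, $[a,s]$, and $[a,t]$ respectively. We can move these entries to any coordinate by conjugating by powers of $c$, and we can conjugate them by any element of $G$ using the elements $b^{c^n}$. Since $G'$ is the normal closure of these three commutators in $G$, it follows that $H$ contains $S=\bigoplus_\Z G'$.

Let $\Phi$ be the endomorphism of $G\wr\Z$ that fixes $c$ and applies the map $\varphi$ of Proposition~\ref{prop:hopf} in every coordinate. Since $\varphi$ is surjective, we have $S\Phi=S$. The element $b^{-1}(b\Phi)$ has the single nontrivial entry $a^{-1}a^{t^{-1}}$, so it lies in $S$. Therefore
\[
H\Phi=\langle b,c,S\rangle\Phi=\langle b\Phi,c,S\rangle=\langle b,c,S\rangle=H.
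\]
Finally, the kernel of $\varphi$ meets $G'$ nontrivially, so $\Phi$ is not injective on $S\leq H$.
\end{proof}

\section{$G$ is a diagram group}\label{sec:diagram}

In this section we identify $G$ with the subgroup $\langle\sigma,\tau,\alpha\rangle$ of $F$ from Corollary~\ref{cor:inF}. We keep the notation $\gamma_x$, $U_x$, $J_x$, $\sigma_j$, and $\alpha_j$ from the proof of Lemma~\ref{lem:pingpong}, with $U=[01]$. Our goal is to prove that $G$ is closed.

\begin{lemma}\label{lem:dyadic}
Every dyadic point of\/ $(0,1)$ lies in one of the sets $J_x$.
\end{lemma}

\begin{proof}
The element $\tau$ maps $[1/8,3/4)$ onto $U$. It doubles the distance to $0$ on $(0,1/8)$ and the distance to $1$ on $[3/4,1)$. So every point of $(0,1)$ is sent into $U$ by some power of $\tau$. As the union of the sets $J_x$ is $G$-invariant, it suffices to consider a dyadic point $z\in U$.

Each $\tau\sigma^n$ maps $U$ affinely onto a standard interval contained in the interior of~$U$. If $y$ is a proper descendant of $x_0$, then $\gamma_y$ is a product of such maps. Hence $U_y$ is a standard interval contained in the interior of $U_{yp}$. If $z$ belonged to none of the sets $J_x$, then by \eqref{eq:partition} it would lie in the interiors of arbitrarily short standard intervals. This is impossible for a dyadic point.
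\end{proof}

If $h\in F$ fixes a dyadic point $z$, let $h_{<z}\in F$ be the element that agrees with $h$ on $[0,z]$ and is the identity on $[z,1]$.

\begin{lemma}\label{lem:split}
If $h\in G$ fixes a dyadic point $z\in(0,1)$, then $h_{<z}\in G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dyadic}, we have $z\in J_x$ for some $x$. The group $G$ permutes the disjoint sets $J_y$ according to its action on $X$, so the image of $h$ in $B$ fixes $x$. In particular, any word representing $h$ has exponent sum zero in $\tau$. Thus $h$ lies in one of the subgroups
\[
G_{i,m}=\langle\sigma_j,\alpha_j\mid i\leq j<m\rangle\qquad(i\leq m).
\]
We prove by induction on $m-i$ that $h_{<z}\in G_{i,m}$ for every $h\in G_{i,m}$ and every dyadic fixed point $z$ of $h$. There is nothing to prove when $i=m$.

Suppose $i<m$. The supports of $\sigma_i$ and $\alpha_i$ are disjoint open intervals $S$ and $A$, with $S$ to the left of $A$. The intervals $S_n=U_{x_{i+1}}\sigma_i^n$ for $n\in\Z$ partition $S$ and occur from left to right. Since $G_{i+1,m}$ is supported in $S_0$, we can write
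\[
h=\Bigl(\prod_{n\in\Z}h_n\Bigr)\sigma_i^k\alpha_i^l,
\]
where $h_n\in\sigma_i^{-n}G_{i+1,m}\sigma_i^n$ is supported in $S_n$ and all but finitely many $h_n$ are trivial. There are three cases.
\begin{enumerate}
\item If $z\notin S\cup A$, then $h_{<z}$ is one of $1$, $h\alpha_i^{-l}$, and $h$.\smallskip
\item If $z\in A$, then $l=0$, since nonzero powers of $\alpha_i$ have no fixed points in $A$. Hence $h_{<z}=h$.\smallskip
\item If $z\in S_r$, then $k=0$, since $h$ maps $S_r$ onto $S_{r+k}$. Thus $h_r$ fixes $z$, and
\[
h_{<z}=\Bigl(\prod_{n<r}h_n\Bigr)(h_r)_{<z}.
\]
The element $\sigma_i^rh_r\sigma_i^{-r}$ of $G_{i+1,m}$ fixes the dyadic point $z\sigma_i^{-r}$, so the induction hypothesis gives $(h_r)_{<z}\in\sigma_i^{-r}G_{i+1,m}\sigma_i^r$.
\end{enumerate}
In each case $h_{<z}\in G_{i,m}$.
\end{proof}

\begin{prop}\label{prop:closed}
The group $G$ is a closed subgroup of $F$.
\end{prop}

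\begin{proof}
Let $g\in\Cl(G)$. Choose a subdivision $0=z_0<\cdots<z_r=1$ at dyadic points, with $r$ as small as possible, such that $g$ agrees with some $h_i\in G$ on each $[z_{i-1},z_i]$. Suppose $r\geq 2$. Then $h=h_1h_2^{-1}$ fixes $z_1$, so $h_{<z_1}h_2\in G$ by Lemma~\ref{lem:split}. This element agrees with $h_1$ on $[0,z_1]$ and with $h_2$ on $[z_1,1]$. It therefore agrees with $g$ on $[0,z_2]$, contradicting the minimality of $r$. Hence $r=1$ and $g\in G$.
\end{proof}

By Theorem~\ref{thm:closed}, it follows that $G$ is a diagram group of a finite directed $2$-complex. Together with Propositions~\ref{prop:hopf} and~\ref{prop:quotients} and Corollary~\ref{cor:inF}, this proves Theorem~\ref{thm:G}.

\section{Solvable subgroups of $\PL$ are locally Hopfian}\label{sec:solvable}

\subsection{Direct sums and wreath products}

Say that a group is \textbf{locally max-$n$} if all of its finitely generated subgroups satisfy max-$n$. We will twice use the following standard observation. If $R$ is a normal subgroup of a group $L$, then an ascending chain $M_1\leq M_2\leq\cdots$ of subgroups of $L$ is eventually constant provided that the chains $M_i\cap R$ and $M_iR/R$ both are.

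\begin{lemma}\label{lem:sum}
A direct sum of locally max-$n$ groups is locally max-$n$.
\end{lemma}

\begin{proof}
A finitely generated subgroup involves only finitely many summands, so by induction we may assume that there are two. Let $L$ be a finitely generated subgroup, and let $L_1$ and $L_2$ be its two projections, both of which satisfy max-$n$. The kernel $R$ of $L\to L_1$ maps injectively to $L_2$, and any normal subgroup of $L$ maps to a normal subgroup of $L_2$. Hence ascending chains of normal subgroups of $L$ that lie in $R$ are eventually constant. Since $L/R\cong L_1$, it follows that $L$ satisfies max-$n$.
\end{proof}

Hall~\cite{hall} proved that $K\wr\Z$ satisfies max-$n$ whenever $K$ does, by imitating the proof of Hilbert's basis theorem. Max-$n$ does not pass to finitely generated subgroups, but the same idea can be applied to them directly.

\begin{lemma}\label{lem:wreath}
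If $K$ is locally max-$n$, then so is $K\wr\Z$.
\end{lemma}

\begin{proof}
Let $L\leq K\wr\Z$ be finitely generated, and let $R$ be its intersection with the base group $\bigoplus_\Z K$. If $L=R$ then we are done by Lemma~\ref{lem:sum}. Otherwise $L=R\rtimes\langle u\rangle$, where $u$ maps to a positive integer $m$ in $\Z$. Let $P_i\cong K^m$ be the sum of the coordinates $mi,\ldots,mi+m-1$. Then the base group is $\bigoplus_{i\in\Z}P_i$, and $P_i^u=P_{i+1}$.

Since $L$ is finitely generated, $R$ is generated by the conjugates of a finite set under the powers of $u$. Only finitely many of these conjugates have nontrivial image under the projection $\pi\colon R\to P_0$. Thus $R\pi$ is finitely generated, and it satisfies max-$n$ by Lemma~\ref{lem:sum}.

For a normal subgroup $M$ of $L$ contained in $R$ and an integer $d\geq 0$, define
\[
M(d)=\bigl(M\cap(P_0\times\cdots\times P_d)\bigr)\pi.
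\]
This is a normal subgroup of $R\pi$, and it increases with both $M$ and $d$.

We claim that if $M\leq M^*$ are two such subgroups and $M(d)=M^*(d)$ for all~$d$, then $M=M^*$. If not, then after conjugating by a power of $u$ we can find $g\in M^*\setminus M$ lying in $P_0\times\cdots\times P_d$ for some $d$. Choose $g$ so that $d$ is as small as possible. By assumption there is an element $h\in M\cap(P_0\times\cdots\times P_d)$ with $h\pi=g\pi$. If $d=0$ then $g=h$, which is absurd. If $d>0$ then $ugh^{-1}u^{-1}$ is an element of $M^*\setminus M$ lying in $P_0\times\cdots\times P_{d-1}$, contradicting the choice of $d$. This proves the claim.

Now let $M_1\leq M_2\leq\cdots$ be normal subgroups of $L$ contained in $R$. The chain $M_1(1)\leq M_2(2)\leq\cdots$ in $R\pi$ is constant from some index $q$ onwards, and hence $M_i(d)=M_q(q)$ for all $i,d\geq q$. For each of the finitely many $d<q$, the chain $M_1(d)\leq M_2(d)\leq\cdots$ is also eventually constant. By the claim, the chain $M_i$ is eventually constant. Since $L/R$ is cyclic, we conclude that $L$ satisfies max-$n$.
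\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
By Lemmas~\ref{lem:sum} and~\ref{lem:wreath} and induction, each of the groups $W_n$ in Theorem~\ref{thm:bleak} is locally max-$n$. Hence so is every solvable subgroup of $\PL$, and (1) implies (2).

A surjective endomorphism that is not injective has iterates with strictly increasing kernels, so (2) implies (3). In a group satisfying max-$n$, every normal subgroup is the normal closure of a finite set, so (2) implies (4).

Finally, suppose $H$ is not solvable. Then $H$ contains a copy of $B$ by Theorem~\ref{thm:bbh}, and hence a copy of $G$ by Corollary~\ref{cor:inB}. Propositions~\ref{prop:hopf} and~\ref{prop:quotients} show that (3) and (4) both fail.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bleak}
C.~Bleak, \emph{An algebraic classification of some solvable groups of homeomorphisms}, J. Algebra \textbf{319} (2008), 1368--1397.

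\bibitem{fast}
C.~Bleak, M.~G.~Brin, M.~Kassabov, J.~T.~Moore, and M.~C.~B.~Zaremsky, \emph{Groups of fast homeomorphisms of the interval and the ping-pong argument}, J. Comb. Algebra \textbf{3} (2019), 1--40.

\bibitem{bbh}
C.~Bleak, T.~Brough, and S.~Hermiller, \emph{Determining solubility for finitely generated groups of PL homeomorphisms}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1507.06908.

\bibitem{bff}
H.~Bradford and F.~Fournier-Facio, \emph{Hopfian wreath products and the stable finiteness conjecture}, arXiv:2211.01510.

\bibitem{brin}
M.~G.~Brin, \emph{Elementary amenable subgroups of R.~Thompson's group $F$}, Internat. J. Algebra Comput. \textbf{15} (2005), 619--642.

\bibitem{cfp}
J.~W.~Cannon, W.~J.~Floyd, and W.~R.~Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem{generation}
G.~Golan Polak, \emph{The generation problem in Thompson group $F$}, Mem. Amer. Math. Soc. \textbf{292} (2023), no.~1451. Numbering as in arXiv:1608.02572v2.

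\bibitem{core}
G.~Golan and M.~Sapir, \emph{On subgroups of R.~Thompson's group $F$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8857--8878.

\bibitem{diagrams}
V.~Guba and M.~Sapir, \emph{Diagram groups}, Mem. Amer. Math. Soc. \textbf{130} (1997), no.~620.

\bibitem{subgroups}
V.~Guba and M.~Sapir, \emph{On subgroups of R.~Thompson's group $F$ and other diagram groups}, Sb. Math. \textbf{190} (1999), 1077--1130; arXiv:math/0005114.

\bibitem{complex}
V.~Guba and M.~Sapir, \emph{Diagram groups and directed $2$-complexes: homotopy and homology}, J. Pure Appl. Algebra \textbf{205} (2006), 1--47.

\bibitem{hall}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem{navas}
A.~Navas, \emph{Quelques groupes moyennables de diff\'eomorphismes de l'intervalle}, Bol. Soc. Mat. Mexicana (3) \textbf{10} (2004), 219--244.

\bibitem{nn}
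B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\end{thebibliography}

\end{document}
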